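# The semiclassical Dirac vacuum energy in a scalar field: the optimal limit theorem and the domain-wall expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampart and Lewin derived the semiclassical expansion of the regularised Dirac vacuum energy for smooth scalar fields with $|\phi|<1$. We prove the leading-order formula under the optimal condition $\int\phi^4\log(1+|\phi|)<\infty$, with no smoothness, smallness or sign assumption. For smooth fields whose mass $1+\phi$ changes sign across a surface, we prove a complete asymptotic expansion. It contains half-integer powers, which the derivative expansion misses, and the Casimir energy of the Dirac operator of the surface.

## 1. Introduction and results

For a real function $\phi$ on $\mathbb R^3$ put $m=1+\phi$ and
$$D_\phi=-i\varepsilon\,\alpha\cdot\nabla+\beta m\quad\text{on }L^2(\mathbb R^3,\mathbb C^4).$$
Up to a dilation, this is the Dirac operator in the field $\phi(\varepsilon\,\cdot)$. For any quantity $X$ depending on $\phi$ write
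$$\mathcal R[X]=X(\phi)-\sum_{j=0}^4\frac1{j!}\,\partial_\sigma^jX(\sigma\phi)\big|_{\sigma=0}.$$
Let $R_\phi=(D_\phi+i\omega)^{-1}$ and $A_\phi=\beta\phi R_0$. The regularised vacuum energy $-\frac12\operatorname{Tr}\mathcal R[\,|D_\phi|\,]$ is
$$E_\varepsilon(\phi)=-\frac1{2\pi}\int_{\mathbb R}\operatorname{Tr}I_\omega(\phi)\,d\omega,\qquad I_\omega(\phi)=-\mathcal R[i\omega R_\phi]=i\omega R_\phi A_\phi^5. \tag{1}$$
This formula is proved in [1, Prop. 2.1] for $\phi\in H^1$. We use it as the definition in general. All our fields lie in $L^4+L^5$, so $D_\phi$ is self-adjoint on $H^1$.

### Previous results

Lampart and Lewin [1] assume that $\phi$ is smooth, that $|\phi|<1$, and that $|\partial^\gamma\phi|\le C_\gamma\langle x\rangle^{-1-|\gamma|}$. They expand $\varepsilon^3E_\varepsilon$ in integer powers of $\varepsilon$, and identify the leading term with the Chin–Lee–Wick–Walecka energy. They note that the smoothness can be somewhat relaxed, and regard $\phi>-1$ as necessary. To my knowledge, theirs is still the best result for scalar fields.

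For magnetic fields the leading term was derived in [2]; see [3] for positive temperature. The remark after Theorem 2 of [2] asks for that limit under the sole assumption that the limiting energy is finite. Theorem 1 below answers the scalar version of this question.

For sign-changing masses, planar walls have been studied in physics [4]. For a large mass jump across a surface, individual eigenvalues of the squared operator converge to those of the squared Dirac operator of the surface [5]. I know of no previous rigorous asymptotics of the vacuum energy when the mass changes sign.

### New results

Put $\Phi(s)=s^4\log(1+|s|)$ and
$$\mathcal V(s)=-\frac1{8\pi^2}\Big((1+s)^4\log|1+s|-s-\tfrac72s^2-\tfrac{13}3s^3-\tfrac{25}{12}s^4\Big),\qquad s\in\mathbb R .$$

**Theorem 1.** *Let $\phi$ be real and measurable with $\int\Phi(\phi)<\infty$. Then (1) converges absolutely in trace norm. With a universal constant $C$,*
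$$\varepsilon^3|E_\varepsilon(\phi)|\le C\int\Phi(\phi)\quad\text{for all }\varepsilon>0,\qquad\text{and}\qquad\lim_{\varepsilon\to0}\varepsilon^3E_\varepsilon(\phi)=\int\mathcal V(\phi).$$

This covers all of $L^5$, hence the whole energy space $H^1$. The hypothesis is optimal in the following sense. Since $\mathcal V^{(5)}(s)=-3/(\pi^2(1+s))$, we have $|\mathcal V|\asymp\Phi$ on $[-1,1]$, and the same holds for large $|s|$. So if $\{|\phi|>1\}$ has finite measure, the hypothesis is equivalent to $\mathcal V(\phi)\in L^1$.

*Remark on the constant.* The arXiv version of [1] has $1/(4\pi^2)$, which is the value for two nucleon species. For the four-component operator the constant is $1/(8\pi^2)$. A factor $\frac12$ is lost in [1] when summing
$$\sum_{j\ge3}\frac{(-1)^{j+1}u^j}{j(j-1)(j-2)}=\tfrac12(1+u)^2\log(1+u)-\tfrac12u-\tfrac34u^2 .$$

Now let $\mathcal X=\bigcap_kW^{k,5}(\mathbb R^3,\mathbb R)$, which contains the class of [1]. Functions in $\mathcal X$ tend to zero at infinity, together with all their derivatives. Suppose that $-1$ is a regular value of $\phi\in\mathcal X$. By Sard's theorem this holds for almost every multiple of a given field.

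Then $\Sigma=\{m=0\}$ is a closed surface, possibly empty or disconnected. On $\Sigma$ put $a=|\nabla m|$ and $\nu=\nabla m/a$. With the Pauli matrices $\boldsymbol\sigma$, let
$$D_\Sigma=\tfrac12\operatorname{div}_\Sigma\nu-(\boldsymbol\sigma\cdot\nu)\,\boldsymbol\sigma\cdot\nabla_\Sigma\quad\text{on }L^2(\Sigma,\mathbb C^2).$$
This is the intrinsic Dirac operator of $\Sigma$ [5, §2.2]. Let $\zeta_\Sigma(s)$ be the meromorphic continuation of $\sum|\mu|^{-2s}$, summed over its nonzero eigenvalues.

If a function equals $c$, plus finitely many divergent powers of its argument, plus $o(1)$, we call $c$ its *finite part* (f.p.).

**Theorem 2.** *Let $\phi\in\mathcal X$ have $-1$ as a regular value. Then, to all orders as $\varepsilon\to0$,*
$$\varepsilon^3E_\varepsilon(\phi)\sim\sum_{k\ge0}B_k\,\varepsilon^{2k}+\sum_{k\ge0}W_k\,\varepsilon^{k+5/2}+\sum_{k\ge0}Z_k\,\varepsilon^{k+4}.$$
*Here $B_k=\mathrm{f.p.}_{\eta\to0}\int_{|m|>\eta}\mathcal V_k\,dx$, where $\mathcal V_k$ are the local densities of the derivative expansion, defined in (7). The numbers $W_k,Z_k$ depend only on $\Sigma$ and the Taylor series of $\phi$ along $\Sigma$, and they vanish if $\Sigma=\emptyset$. Moreover*
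$$B_0=\int\mathcal V(\phi),\qquad B_1=-\frac1{8\pi^2}\int\Big(\log|1+\phi|-\phi+\frac{\phi^2}2\Big)|\nabla\phi|^2,$$
$$W_0=-\frac{\sqrt2\,\zeta(5/2)}{8\pi^3}\int_\Sigma|\nabla\phi|^{3/2}\,dS,\qquad Z_0=-\tfrac12\,\zeta_\Sigma(-\tfrac12).$$

Thus the integer-power expansion of [1] holds for every $\phi>-1$ in $\mathcal X$. It fails whenever there is a regular wall, because then $W_0<0$. The term $Z_0$ is the zeta-regularised value of $-\frac12\operatorname{Tr}|D_\Sigma|$. The higher coefficients are constructed in the proof but not evaluated in closed form.

### Method and tools

We expand the heat trace on three overlapping time scales, $1$, $\varepsilon^{-1}$ and $\varepsilon^{-2}$, and then match the expansions. Rescaling near the zero set of a mass term follows the ideas of Witten and Bismut–Lebeau [6]. Lemma 7 is Bloch's degenerate perturbation theory [7]. Lemma 9 plays the role of the singular asymptotics lemma of [8].

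Besides the Feynman–Kac formula and elliptic theory on closed surfaces, we use three standard facts.

- For $p\ge2$, $\|f(x)g(-i\nabla)\|_{\mathfrak S_p}\le C\|f\|_p\|g\|_p$ [9, Thm 4.1].
- The trace of a trace-class operator with continuous kernel is the integral of its diagonal [10].
- The eigenvalues of an analytic one-parameter family of Hermitian matrices can be labelled analytically (Rellich's theorem).

The notation $T\asymp\varepsilon^{-\kappa}$ means that $\varepsilon^\kappa T$ stays in an arbitrary fixed compact subset of $(0,\infty)$. Error terms are uniform there.

## 2. The heat trace and the bulk region

Put $N_p(X)=\varepsilon^{3/p}\|X\|_{\mathfrak S_p}$. These norms satisfy Hölder's inequality, and the first fact above gives
$$N_p(A_\phi)^p\le C\langle\omega\rangle^{3-p}\|\phi\|_p^p\quad(p=4,5),\qquad\|A_\phi\|\le\langle\omega\rangle^{-1}\|\phi\|_\infty. \tag{2}$$

In the rest of this section $\phi\in\mathcal X$, with no condition on its level sets. With $\Gamma=i\beta\alpha$,
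$$D_\phi^2=-\varepsilon^2\Delta+m^2+\varepsilon\,\Gamma\cdot\nabla m. \tag{3}$$
The matrix $\Gamma_\xi=\Gamma\cdot\xi$ is Hermitian and traceless, and $\Gamma_\xi^2=|\xi|^2$.

**Lemma 3.** *We have $N_1(\mathcal R[e^{-tD_\phi^2}])\le C\min(t,1)$. The trace $\Theta(t)=\operatorname{Tr}\mathcal R[e^{-tD_\phi^2}]$ satisfies*
$$\tfrac12\operatorname{Tr}(I_\omega+I_{-\omega})=-\omega^2\int_0^\infty e^{-t\omega^2}\Theta(t)\,dt. \tag{4}$$
*Consequently $E_\varepsilon(\phi)=E[0,\infty]$, where*
$$E[t_1,t_2]:=\frac1{4\sqrt\pi}\int_{t_1}^{t_2}t^{-3/2}\Theta(t)\,dt .$$

*Proof.* Write $e^{-tD_\phi^2}$ as a Cauchy integral over the lines $\operatorname{Im}z=\pm t^{-1/2}$, and use
$$\mathcal R[(z-D_\phi)^{-1}]=(D_\phi-z)^{-1}\big(\beta\phi(D_0-z)^{-1}\big)^5. \tag{5}$$
By (2) with $\omega=\mp t^{-1/2}$, the $N_1$ norm of (5) is at most $C\sqrt t\,(1+\sqrt t|\operatorname{Re}z|)^5\,t/(1+t)$. Integrating against $|e^{-tz^2}|=e^{1-t(\operatorname{Re}z)^2}$ gives the bound.

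Formula (4) follows from $I_\omega+I_{-\omega}=-2\omega^2\mathcal R[(D_\phi^2+\omega^2)^{-1}]$. Integrating it in $\omega$ gives the last claim. ∎

### The Feynman–Kac representation

Let $(b_r)_{0\le r\le1}$ be the Brownian bridge in $\mathbb R^3$ with $\mathbb E\,b^i_rb^j_{r'}=2\delta_{ij}r(1-r')$ for $r\le r'$. Its supremum norm satisfies $\mathbb P(\|b\|>R)\le Ce^{-cR^2}$.

For a real function $M$ put $U=M^2+\Gamma\cdot\nabla M$. Let $\Xi_{r,r'}$ be the time-ordered exponential of $-U(b_\cdot)$ over $[r,r']$, and set
$$F(M)=(4\pi)^{-3/2}\,\mathbb E\operatorname{tr}\Xi_{0,1}.$$
By scaling and the Feynman–Kac formula,
$$\operatorname{tr}e^{-tD_\phi^2}(x,x)=h^{-3}F\big(\sqrt t\,m(x+h\,\cdot)\big),\qquad h=\varepsilon\sqrt t .$$
We use three properties.

**(F1)** $\|\Xi_{r,r'}\|\le\exp\big(-\int_r^{r'}(M^2-|\nabla M|)(b_s)\,ds\big)$.

**(F2)** $F(M)=F(-M)=F(M(-\,\cdot))$. Indeed $\beta\Gamma\beta=-\Gamma$, and $-b$ has the same law as $b$.

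**(F3)** By Duhamel's formula, a derivative of $\Xi_{0,1}$ with respect to parameters is a finite linear combination of terms
$$\int_{0<r_1<\dots<r_k<1}\Xi_{0,r_1}\,\partial^{n_1}U(b_{r_1})\,\Xi_{r_1,r_2}\cdots\partial^{n_k}U(b_{r_k})\,\Xi_{r_k,1}\,dr .$$
The derivatives are distributed among the *insertions* $\partial^{n_i}U$, and each insertion receives at least one.

### The bulk expansion

For real $\varepsilon$ define $f(\varepsilon,t,x)=\mathcal R\big[F(\sqrt t\,m(x+\varepsilon\sqrt t\,\cdot))\big]$. The kernel of $\mathcal R[e^{-tD_\phi^2}]$ is continuous, so
$$\Theta(t)=\varepsilon^{-3}t^{-3/2}\int f\,dx .$$

**Lemma 4.** *For $|\varepsilon|\le1$ and $n\ge0$,*
$$\int|\partial_\varepsilon^nf|\,dx\le C_n\,e^{C|\varepsilon|t}\,t^3(1+t)^{3n/2+2}.$$

*Proof.* Use $\mathcal R[X]=\frac1{4!}\int_0^1(1-\sigma)^4\partial_\sigma^5X(\sigma\phi)\,d\sigma$. Here $U(Y)$ equals $t(1+\sigma\phi)^2+\varepsilon t\sigma\,\Gamma\cdot\nabla\phi$, evaluated at $x+\varepsilon\sqrt t\,Y$.

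Let $\varphi=\sum_{|\gamma|\le n+1}|\partial^\gamma\phi|$. Then $\partial_\sigma^3U=0$, and for $(i,j)\ne(0,0)$ with $j\le n$,
$$\|\partial_\sigma^i\partial_\varepsilon^jU(Y)\|\le Ct\,(1+\sqrt t|Y|)^j\,\varphi(x+\varepsilon\sqrt t\,Y)^i .$$
Each term of $\partial_\varepsilon^n\partial_\sigma^5\Xi_{0,1}$ therefore has between $3$ and $n+5$ insertions. Its bound contains a product of five translates of $\varphi$, whose $x$-integral is at most $\|\varphi\|_5^5$. Now use (F1) and take the expectation. ∎

By (F2), $f$ is even in $\varepsilon$. Let $f_k(t,x)$ be its Taylor coefficient of $\varepsilon^{2k}$. For $T\asymp\varepsilon^{-1/2}$, Lemma 4 gives
$$E[0,T]=\sum_{k<n}\frac{\varepsilon^{2k-3}}{4\sqrt\pi}\int_0^T\!\!\int t^{-3}f_k\,dx\,dt+O(\varepsilon^{(n-9)/2}). \tag{6}$$

Odd moments of $b$ vanish. Hence $f_k=\mathcal R[e^{-tm^2}p_k]$, where $p_k$ is a universal polynomial in $t$ and the derivatives of $m$ of order at most $2k$. Where $m\neq0$, define
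$$\mathcal V_k(x)=\frac1{4\sqrt\pi}\int_0^\infty t^{-3}f_k(t,x)\,dt. \tag{7}$$

From $\mathbb E\int b^ib^j=\delta_{ij}/3$ and $\mathbb E(\int b^i)(\int b^j)=\delta_{ij}/6$ one finds
$$f_0=\frac{\mathcal R[e^{-tm^2}]}{2\pi^{3/2}},\qquad f_1=\frac1{2\pi^{3/2}}\,\mathcal R\Big[e^{-tm^2}\Big(\frac{t^2}2-\frac{t^3m^2}3\Big)|\nabla m|^2+\frac t6\,\Delta e^{-tm^2}\Big].$$
As $\eta\to0$,
$$\int_\eta^\infty e^{-tm^2}\frac{dt}{t^3}=-m^4\log|m|+q_\eta(m^2)+o(1),$$
$$\int_\eta^\infty e^{-tm^2}\Big(\frac1{2t}-\frac{m^2}3\Big)dt=-\log|m|+c_\eta+o(1).$$
Here $q_\eta$ is a quadratic polynomial, $c_\eta$ is a constant, and the errors are entire functions of $m$ tending to zero locally uniformly. The operation $\mathcal R$ annihilates $q_\eta(m^2)$ and $c_\eta|\nabla m|^2$. Also $\mathcal R[e^{-tm^2}]\in W^{2,1}$, so its Laplacian integrates to zero. Therefore
$$\mathcal V_0=\mathcal V(\phi),\qquad\frac1{4\sqrt\pi}\int_0^\infty\!\!\int t^{-3}f_1\,dx\,dt=-\frac1{8\pi^2}\int\Big(\log|m|-\phi+\frac{\phi^2}2\Big)|\nabla\phi|^2. \tag{8}$$
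We use the second identity only under the hypothesis of Theorem 2. There $\log|m|$ is locally integrable, which justifies Fubini's theorem.

## 3. Proof of Theorem 1

**Step 1: the uniform bound.** Fix $\omega\ne0$. Split $\phi=\phi'+\phi''$ with $\phi'=\phi\,\mathbf 1_{|\phi|\le\langle\omega\rangle}$. Put
$$\Phi_\omega(s)=\min\big(s^4\langle\omega\rangle^{-1},\ |s|^5\langle\omega\rangle^{-2}\big),\qquad\mathcal N=\int\Phi_\omega(\phi).$$
By (2), $\|A_{\phi'}\|\le1$ and $N_4(A_{\phi''})\le C\mathcal N^{1/4}$. Also $N_p(A_{\phi'})\le C\mathcal N^{1/p}$ for $5\le p\le\infty$.

Expand $A_\phi^5$ into words in $A_{\phi'}$ and $A_{\phi''}$. Consider a word with $k\le4$ factors $A_{\phi''}$. Hölder's inequality, with exponent $p=4(5-k)/(4-k)\in[5,\infty]$ on the other factors, bounds its $N_1$ norm by $C\mathcal N$. The prefactor satisfies $\|\omega R_\phi\|\le1$.

For the remaining word $A_{\phi''}^5$, use $R_\phi A_\phi=R_0-R_\phi$. This gives $\|\omega R_\phi A_{\phi''}\|\le3$, and the other four factors contribute $C\mathcal N$. Thus
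$$N_1(I_\omega(\phi))\le C\int\Phi_\omega(\phi). \tag{9}$$
Since $\int_{\mathbb R}\Phi_\omega(s)\,d\omega\le C\Phi(s)$, the uniform bound follows.

**Step 2: approximation at fixed $\omega$.** Constants may now depend on $\omega$. Choose real $\psi_n',\psi_n''\in C_c^\infty$ such that $|\psi_n'|\le\langle\omega\rangle$, $\psi_n'\to\phi'$ in $L^5$, and $\psi_n''\to\phi''$ in $L^4$. After passing to a subsequence, both convergences are almost everywhere and dominated. Put $\psi_n=\psi_n'+\psi_n''$. We claim that
$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}N_1\big(I_\omega(\phi)-I_\omega(\psi_n)\big)=0. \tag{10}$$

For $\psi=\phi$ or $\psi=\psi_n$ put $Y_\psi=R_\psi A_\psi=R_0-R_\psi$, so that $I_\omega(\psi)=i\omega Y_\psi A_\psi^4$. We need three facts.

(a) *$Y_\psi$ is bounded in $N_5$ and in operator norm, uniformly in $n$ and $\varepsilon$.* Indeed, $\|Y_\psi\|\le2/|\omega|$, and $R_\psi A_{\psi'}$ is bounded in both norms. So $R_\psi A_{\psi''}$ is bounded in operator norm and in $N_4$, hence in $N_5$.

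(b) *$N_1\big(X(A_\phi^4-A_{\psi_n}^4)\big)\le\delta_n\,(N_5(X)+\|X\|)$ for all $X$, where $\delta_n\to0$ independently of $\varepsilon$.* Indeed, by (2) the difference of two corresponding words tends to zero in some $N_p$ with $1\le p\le5/4$. The dual exponent lies in $[5,\infty]$.

(c) *$\limsup_{\varepsilon\to0}N_5(Y_\phi-Y_{\psi_n})\to0$ as $n\to\infty$.* To see this, write
$$Y_\phi-Y_{\psi_n}=R_\phi\big(A_{\phi'-\psi_n'}+A_{\phi''-\psi_n''}\big)\,(D_0+i\omega)R_{\psi_n}.$$
Once $\varepsilon\|\nabla\psi_n\|_\infty\le\omega^2/2$, (3) gives $D_{\psi_n}^2+\omega^2\ge-\varepsilon^2\Delta+\omega^2/2$. Hence $\|(D_0+i\omega)R_{\psi_n}\|\le C$, independently of $n$. The first summand is then small in $N_5$ and bounded in norm. The second is small in $N_4$, and it is bounded in norm because the total is. So it too is small in $N_5$.

Now write
$$Y_\phi A_\phi^4-Y_{\psi_n}A_{\psi_n}^4=Y_\phi(A_\phi^4-A_{\psi_k}^4)+(Y_\phi-Y_{\psi_n})A_{\psi_k}^4+Y_{\psi_n}(A_{\psi_k}^4-A_{\psi_n}^4).$$
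Letting $\varepsilon\to0$, then $n\to\infty$, then $k\to\infty$ proves (10).

**Step 3: the limit.** For $\psi\in C_c^\infty$, Lemmas 3 and 4 and dominated convergence in (4) give
$$\frac{\varepsilon^3}2\operatorname{Tr}(I_\omega+I_{-\omega})(\psi)\longrightarrow\int v_\omega(\psi), \tag{11}$$
where
$$v_\omega(s)=-\frac{\omega^2}{2\pi^{3/2}}\int_0^\infty e^{-t\omega^2}\,\mathcal R[e^{-t(1+s)^2}]\,\frac{dt}{t^{3/2}}=\frac{\omega^2}\pi\,\mathcal R\Big[\sqrt{(1+s)^2+\omega^2}\Big].$$
The square root is holomorphic and $O(\langle\omega\rangle)$ in the disc $|s|<\langle\omega\rangle$. Cauchy's estimates bound the remainder for $|s|\le\langle\omega\rangle/2$, and each Taylor term for larger real $|s|$. They give $|v_\omega|\le C\Phi_\omega$ on $\mathbb R$.

Consequently $\int v_\omega(\psi_n)\to\int v_\omega(\phi)$. By (10), applied to $\pm\omega$, (11) holds for $\phi$. Finally, (9) allows us to integrate in $\omega$, and $-\frac1{2\pi}\int v_\omega(s)\,d\omega=\mathcal V(s)$ by (7) and (8). ∎

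## 4. The wall region

From now on $\phi$ is as in Theorem 2. In particular $|m|\ge c\min(1,\operatorname{dist}(\cdot,\Sigma))$. Call a quantity a *wall invariant* if it depends only on $\Sigma$ and the Taylor series of $\phi$ along $\Sigma$. Put
$$\tau=\varepsilon t,\qquad w=t^{-1/2},\qquad\theta=1+\tau,\qquad\text{so that } h=\tau w .$$

**Proposition 5.** *There are wall invariants $G_k\in C(0,\infty)$ with the following property. For each $N$ and all large $n$, uniformly for $\varepsilon^{-1/2}\lesssim t\lesssim\varepsilon^{-26/25}$,*
$$\Theta(t)=\sum_{k<n}\varepsilon^{k-1}\tau^{-k-2}G_k(\tau)+O(\varepsilon^N).$$
*Moreover $G_0(\tau)=\frac\tau{2\pi}\int_\Sigma\coth(a\tau)\,dS$.*

*Proof.* **Localisation.** Let $\chi$ be a smooth cutoff equal to $1$ near $\Sigma$ and supported within a small distance $d_0$ of $\Sigma$. We claim that
$$\Theta(t)=h^{-3}\int\chi(x)\,F\big(\sqrt t\,m(x+h\,\cdot)\big)\,dx+O(\varepsilon^\infty). \tag{12}$$
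For small $c_0>0$, the event $h\|b\|>c_0$ has probability at most $Ce^{-c/h^2}$. Off this event, $M^2\ge ct$ along the path in each of two cases:

- $|x|\ge R$ with $R$ large, for every coupling $\sigma\in[0,1]$;
- $x\in\operatorname{supp}(1-\chi)$, for $\sigma=1$.

On $|x|\ge R$ use the proof of Lemma 4 with $n=0$. On $|x|<R$ estimate the terms of $\mathcal R$ separately, noting that the subtracted Taylor terms carry a factor $e^{-t}$. By (F1), the error in (12) is at most
$$Ch^{-3}(1+t)^5e^{C\tau}\big(e^{-ct}+e^{-c/h^2}\big)=O(\varepsilon^\infty).$$

**Rescaling.** Substitute $x=y+wz\nu(y)$ with $y\in\Sigma$. The main term in (12) becomes $\tau^{-3}w^{-2}G(w,\tau)$, where
$$G(w,\tau)=\int_\Sigma\int_{\mathbb R}F(M)\,\varrho(y,wz)\,dz\,dS(y).$$
Here $\varrho$ is $\chi$ times the Jacobian of normal coordinates, and
$$M(Y)=w^{-1}m(y+w\xi)=\int_0^1\xi\cdot\nabla m(y+rw\xi)\,dr,\qquad\xi=z\nu+\tau Y .$$
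We now treat $w\in\mathbb R$ and $\tau>0$ as independent variables. The function $M$ is smooth in $w$, and
$$|\nabla M|\le C\tau,\qquad\|\partial_w^jU\|\le C_j(\theta+|\xi|)^{3j}\quad(j\ge1).$$
We claim that, for $|wz|\le d_0$,
$$|\partial_w^nF(M)|\le\begin{cases}C_ne^{-c|z|},&|z|\ge\theta^2,\\ C_n\theta^{6n+2},&|z|\le\theta^2.\end{cases} \tag{13}$$

*The case $|z|\ge\theta^2$.* We have $|M(0)|\ge c|z|$. So for small $c_1$, $|M(b_r)|\ge c|z|/2$ on the event $\tau\|b\|\le c_1|z|$. The complementary event has probability at most $Ce^{-cz^2/\theta^2}\le Ce^{-c|z|}$. The insertions contribute at most $C(|z|(1+\|b\|))^{3n}$, and $e^{C\tau}\le e^{C\sqrt{|z|}}$. Now (F1), (F3) and the Cauchy–Schwarz inequality give (13).

*The case $|z|\le\theta^2$.* By continuity we may assume $w\ne0$. In (F3), split each insertion according to whether $|b_{r_i}|\le\theta$ or not. A term with some insertion outside this ball requires $\|b\|>\theta$. It is therefore bounded by $C_n\theta^{6n}e^{C\theta-c\theta^2}\le C_n'$.

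By the Markov property, the remaining terms are integrals over $r$ of the matrix trace of
$$\big(e^{-r_1H}U_1e^{-(r_2-r_1)H}\cdots U_ke^{-(1-r_k)H}\big)(0,0).$$
Here $H=-\Delta+U$, and the $U_i$ are the truncated insertions, so that $\prod\|U_i\|_\infty\le C_n\theta^{6n}$.

The key point is that $H=(-i\alpha\cdot\nabla+\beta M)^2\ge0$, so the semigroup is contractive. Since also $U\ge-C\tau$,
$$\|e^{-rH}(\cdot,0)\|_2\le\|e^{-(r/\theta)H}(\cdot,0)\|_2\le C(\theta/r)^{3/4}\qquad(0<r\le1).$$
The displayed kernel is thus at most $C_n\theta^{6n+3/2}r_1^{-3/4}(1-r_k)^{-3/4}$, which is integrable in $r$. For $n=0$ write $e^{-H}=e^{-H/2}e^{-H/2}$. This proves (13).

**Expansion.** By (13), $G$ is smooth in $w$ and $|\partial_w^nG|\le C_n\theta^{6n+4}$. The substitution $(w,z)\to(-w,-z)$ replaces $M$ by $-M(-\,\cdot)$. So $G$ is even in $w$, by (F2).

Let $G_k(\tau)$ be its Taylor coefficient of $w^{2k}$; this is a wall invariant. Since $w^2=\varepsilon/\tau$, Taylor's formula gives the stated sum, with error $O(\tau^{-3}w^{2n-2}\theta^{12n+4})$. In our range $w^2\theta^{12}\le C\varepsilon^{1/2}$, so the error is $O(\varepsilon^N)$ for large $n$.

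At $w=0$, $F(M)$ is the matrix trace of the diagonal heat kernel, at time $1$ and at the point $z\nu/\tau$, of
$$-\Delta+(a\tau)^2(\nu\cdot Y)^2+a\tau\,\Gamma_\nu .$$
Separating the free, spin and oscillator parts gives
$$\int F(M)\,dz=\tau\cdot\frac1{4\pi}\cdot\frac{4\cosh a\tau}{2\sinh a\tau}.$$
This is the formula for $G_0$. ∎

## 5. The surface region

**Proposition 6.** *For each $N$ there are wall invariants $H_0(u),\dots,H_n(u)$, with $n$ depending only on $N$, such that for $u\asymp\varepsilon^{24/25}$*
$$E[u/\varepsilon^2,\infty]=\sum_{l\le n}\varepsilon^{l+1}H_l(u)+O(\varepsilon^N).$$
*The finite part of $H_0$ as $u\to0$ is $-\frac12\zeta_\Sigma(-\frac12)$.*

We begin with two elementary lemmas.

**Lemma 7.** *Let $\mathcal L=\sum\eta^j\mathcal L_j$ be a formal series of symmetric operators on an inner product space. Let $J_0$ be an isometry into this space which has an adjoint, and let $\mathcal G$ be symmetric. Assume*
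$$\mathcal L_0J_0=0,\qquad\mathcal GJ_0=0,\qquad\mathcal L_0\mathcal G=1-J_0J_0^* .$$
*Then there are formal series $J=\sum\eta^jJ_j$ and $K=K^*=\eta J_0^*\mathcal L_1J_0+O(\eta^2)$ with $\mathcal LJ=JK$ and $J^*J=1$.*

*Proof.* Set $\tilde J_0=J_0$, $\tilde K_0=0$, and for $n\ge1$
$$\tilde K_n=J_0^*\sum_{j=1}^n\mathcal L_j\tilde J_{n-j},\qquad\tilde J_n=\mathcal G\sum_{j=1}^n\big(\tilde J_{n-j}\tilde K_j-\mathcal L_j\tilde J_{n-j}\big).$$
Since $J_0^*\tilde J_n=0$ for $n\ge1$, $J_0^*$ annihilates the last sum. Hence $\mathcal L\tilde J=\tilde J\tilde K$. Take $J=\tilde J(\tilde J^*\tilde J)^{-1/2}$ and $K=(\tilde J^*\tilde J)^{1/2}\tilde K(\tilde J^*\tilde J)^{-1/2}=J^*\mathcal LJ$. ∎

**Lemma 8.** *Let $L$ be self-adjoint, let $K$ be Hermitian on a finite-dimensional space $\mathcal E$, and let $\mathcal J:\mathcal E\to\operatorname{Dom}L$ satisfy*
$$\|\mathcal J^*\mathcal J-1\|+\|L\mathcal J-\mathcal JK\|\le\eta\le\tfrac12 .$$
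*Then $\|L-L'\|\le C\eta(1+\|K\|)$ for a self-adjoint $L'$ which is reduced by $\mathcal J\mathcal E$ and is unitarily equivalent to $K$ on that subspace.*

*Proof.* Let $V=\mathcal J(\mathcal J^*\mathcal J)^{-1/2}$ and $X=LV-VK$. Then $V$ is an isometry, $V^*X$ is Hermitian, and $\|X\|\le C\eta(1+\|K\|)$. The operator $L'=L-XV^*-VX^*+VV^*XV^*$ satisfies $L'V=VK$. ∎

### Proof of Proposition 6

Put $L=D_\phi/\varepsilon$, $\hbar=\sqrt\varepsilon$, and
$$g_u(\mu)=\int_u^\infty v^{-3/2}e^{-v\mu^2}\,dv,\qquad\Lambda_i=u^{-1/2-i/192}\quad(i=1,2,3).$$
The $\Lambda_i$ depend on $u$ only. In the chain
$$u^{-1/2}\ll\Lambda_1\ll\Lambda_2\ll\Lambda_3\ll\hbar^{-1}$$
each ratio is of order $\varepsilon^{1/200}$.

The function $g_u$ is even, and $2\sqrt\pi$-Lipschitz on $\mathbb R$. For $\operatorname{Re}z^2>0$ it is holomorphic, with $|g_u(z)|\le2u^{-1/2}e^{-u\operatorname{Re}z^2}$. In particular $g_u(\mu)=O(\varepsilon^\infty)$ for real $|\mu|\ge\Lambda_1/2$.

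Let $\mathcal C(\rho)$ be the boundary of the two sectors $\pm\{|\arg(z-\rho)|\le\pi/8\}$.

**Step 1: reduction to eigenvalues.** If $\|D_\phi\psi\|\le\frac34\|\psi\|$, then $\|\phi\psi\|\ge\frac14\|D_0\psi\|$. So the spectral subspace of $D_\phi$ for $[-\frac34,\frac34]$ has dimension at most $4^5\|\phi D_0^{-1}\|_{\mathfrak S_5}^5\le C\varepsilon^{-3}$.

Choose $\rho\in[\frac14,\frac12]$ with $\pm\rho$ at distance at least $c\varepsilon^3$ from the spectrum. On $\mathcal C(\rho)$ the trace norm of (5) is $O(\varepsilon^{-6})$. For $\sigma$ near $0$, this contour encloses the whole spectrum of $D_{\sigma\phi}$. Cauchy's formula therefore gives, for $t\ge1$,
$$\Theta(t)=\operatorname{Tr}\big(e^{-tD_\phi^2}\,\mathbf 1_{|D_\phi|<\rho}\big)+O(\varepsilon^{-6}e^{-ct}).$$
Summing over the eigenvalues $\mu$ of $L$ with multiplicity, we get
$$E[u/\varepsilon^2,\infty]=\frac\varepsilon{4\sqrt\pi}\sum_{|\mu|<\rho/\varepsilon}g_u(\mu)+O(\varepsilon^\infty). \tag{14}$$
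If $\Sigma=\emptyset$, then $D_\phi^2\ge c$ for small $\varepsilon$, and (14) is $O(\varepsilon^\infty)$. So assume $\Sigma\neq\emptyset$.

**Step 2: the formal effective operator.** Near $\Sigma$ use coordinates $x=y+s\,a(y)^{-1/2}\nu(y)$. Write $\partial/\partial x_k=v_k\partial_s+X_k$, where $X_k(\cdot,s)$ is a vector field on $\Sigma$. At $s=0$ we have $v_k=\sqrt a\,\nu_k$, and $X_k$ is the tangential part of the $k$-th basis vector.

Put $s=\hbar z$ and multiply functions by the square root of the Jacobian. This identifies $L^2$ of the tube isometrically with a subspace of $L^2(\Sigma\times\mathbb R,dS\,dz)$. In this representation
$$\hbar L=-i\sum_k\alpha_k\Big(v_k\partial_z+\hbar X_k+\frac\hbar2\big(\partial_sv_k+\operatorname{div}_\Sigma X_k\big)\Big)+\hbar^{-1}\beta m, \tag{15}$$
with all coefficients evaluated at $(y,\hbar z)$.

Let $\sum\hbar^j\mathcal L_j$ be the Taylor series of (15). Each $\mathcal L_j$ is symmetric on the space of finite sums $\sum_rf_r(y)z^re^{-z^2/2}$ with smooth $f_r$, and has order at most $1$ in $y$. With $\alpha_\nu=\alpha\cdot\nu$,
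$$\mathcal L_0=\sqrt a\,(-i\alpha_\nu\partial_z+\beta z)=-i\sqrt a\,\alpha_\nu(\partial_z-z\Gamma_\nu),\qquad\mathcal L_0^2=a(-\partial_z^2+z^2+\Gamma_\nu).$$
For each $y$, $\mathcal L_0^2$ has eigenvalues $2ja$, $j\ge0$. Let $S=\ker(\Gamma_\nu+1)$, a bundle of rank two over $\Sigma$. The kernel of $\mathcal L_0$ is the range of
$$J_0f=\pi^{-1/4}e^{-z^2/2}f(y),\qquad f\in C^\infty(\Sigma,S).$$
Apply Lemma 7 with $\mathcal G=\mathcal L_0/(2ja)$ on the $j$-th eigenspace for $j\ge1$, and $\mathcal G=0$ on the kernel. By induction, $J_j$ and $K_j$ are differential operators of order at most $j$ in $y$.

The expression (15) changes sign under $(\hbar,z)\to(-\hbar,-z)$. So the reflection $z\to-z$ conjugates $\mathcal L_j$ to $(-1)^{j+1}\mathcal L_j$ and $\mathcal G$ to $-\mathcal G$. By induction, $\tilde J_jf$ has parity $(-1)^j$ in $z$, and $\tilde K_j=0$ for even $j$. Thus $\tilde J^*\tilde J$ is even in $\hbar$, and
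$$K=\hbar\sum_{l\ge0}\varepsilon^lQ_l .$$
Each $Q_l$ is a symmetric differential operator on $S$ of order at most $2l+1$, and is a wall invariant.

We compute $Q_0=J_0^*\mathcal L_1J_0$. Let $P$ be the projection onto $S$. Three kinds of terms drop out:

- the terms containing $z\partial_z+\frac12$, whose Gaussian expectation is zero;
- the mass term, since $P\beta P=0$;
- the term $\sum\alpha_k\operatorname{div}_\Sigma X_k=-(\operatorname{div}_\Sigma\nu)\,\alpha_\nu$, since $P\alpha_\nu P=0$.

Hence $Q_0=P(-i\alpha\cdot\nabla_\Sigma)P$. In the standard representation, sections of $S$ have the form $2^{-1/2}(q,\,i(\boldsymbol\sigma\cdot\nu)q)$. On $q$, the operator $Q_0$ acts by
$$q\mapsto\tfrac12\,\boldsymbol\sigma\cdot\nabla_\Sigma\big((\boldsymbol\sigma\cdot\nu)q\big)-\tfrac12(\boldsymbol\sigma\cdot\nu)\,\boldsymbol\sigma\cdot\nabla_\Sigma q=D_\Sigma q .$$

**Step 3: quasimodes.** Fix a large $n$. The norms $\|f\|_{(r)}=\|(1+|Q_0|)^rf\|$ are equivalent to the Sobolev norms. Let $\Pi=\mathbf 1(|Q_0|\le\Lambda_3)$, which has rank $O(\Lambda_3^2)$. Put
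$$Q(\eta)=\sum_{l\le n}\eta^lQ_l,\qquad\tilde Q(\eta)=\Pi Q(\eta)\Pi\quad\text{on }\operatorname{Ran}\Pi .$$
For complex $\eta$ with $|\eta|\Lambda_3^2\le1$, and for $f\in\operatorname{Ran}\Pi$,
$$\|(\tilde Q(\eta)-Q_0)f\|_{(r)}\le C_r|\eta|\Lambda_3^2\,\|f\|_{(r+1)}. \tag{16}$$
Write $\tilde Q=\tilde Q(\varepsilon)$, and let $\mathcal E$ be its spectral subspace for $[-\Lambda_2,\Lambda_2]$. For small $\varepsilon$, (16) gives $\|f\|_{(r+1)}\le2\|\tilde Qf\|_{(r)}+2\|f\|_{(r)}$. By induction,
$$\|f\|_{(r)}\le C_r\Lambda_2^r\|f\|\qquad(f\in\mathcal E). \tag{17}$$

Let $\mathcal Jf=\chi_0(\hbar z)\sum_{j\le2n+1}\hbar^jJ_jf$, where $\chi_0$ is a cutoff with small support, equal to $1$ near $0$. We regard $\mathcal Jf$ as a function on $\mathbb R^3$.

Truncating the identities $\mathcal LJ=JK$ and $J^*J=1$ leaves finitely many terms $\hbar^j\times(\text{operator of order}\le j\text{ in }y)$, with $j\ge2n+2$. The Taylor remainder of (15) is a first-order operator with coefficients $O(\hbar^{2n+2}\langle z\rangle^{2n+3})$, and the Gaussian absorbs the powers of $z$. The cutoff produces exponentially small errors. Hence, by (17), as operators on $\mathcal E$,
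$$\|\mathcal J^*\mathcal J-1\|+\hbar\,\|L\mathcal J-\mathcal JQ(\varepsilon)\|\le C(\hbar\Lambda_2)^{2n+2}.$$
Moreover, for a unit vector $f\in\mathcal E$ and every $r$,
$$\|\mathcal J(1-\Pi)Q(\varepsilon)f\|\le C_r\Lambda_2^{4n+2}(\Lambda_2/\Lambda_3)^r,$$
which is $O(\varepsilon^\infty)$. So Lemma 8 applies to $L$, $\tilde Q|_{\mathcal E}$ and $\mathcal J$. Its error is smaller than any prescribed power of $\varepsilon$ once $n$ is large.

**Step 4: there are no other small eigenvalues.** We claim that, for small $\varepsilon$,
$$\|L\psi\|\ge\Lambda_1\|\psi\|\qquad\text{for all }\psi\in H^1,\ \psi\perp\mathcal J\mathcal E. \tag{18}$$
Let $\|\psi\|=1$ and $\|L\psi\|\le\Lambda_1$. It suffices to show that $\psi$ is within $o(1)$ of $\mathcal J\mathcal E$.

By (3), $\|\varepsilon\nabla\psi\|+\|m\psi\|\le C\hbar$. Let $d$ be the signed distance to $\Sigma$ with $\nabla d=\nu$ on $\Sigma$, and extend $\nu$ as $\nabla d$. Put $\psi_1=\chi_0(\varepsilon^{-1/4}d)\psi$. Since $\Lambda_1\ge\varepsilon^{-1/4}$,
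$$\|\psi-\psi_1\|\le C\varepsilon^{1/4},\qquad\|L\psi_1\|\le C\Lambda_1,\qquad\|\varepsilon\nabla\psi_1\|+\|m\psi_1\|\le C\hbar .$$
Write $\nabla_\parallel=\nabla-\nu\partial_\nu$. Since $\partial_\nu\Gamma_\nu=0$, integration by parts gives
$$\|D_\phi\psi_1\|^2=\varepsilon^2\|\nabla_\parallel\psi_1\|^2+\|(\varepsilon\partial_\nu-m\Gamma_\nu)\psi_1\|^2+\varepsilon\big\langle\psi_1,\big(\Gamma\cdot\nabla m-\operatorname{div}(m\nu)\Gamma_\nu\big)\psi_1\big\rangle .$$
The last matrix vanishes on $\Sigma$, so it is $O(|m|)$. The last term is therefore $O(\varepsilon^{3/2})$, and the first two terms are $O(\varepsilon^2\Lambda_1^2)$.

Let $\Psi(y,z)$ represent $\psi_1$. Then $\|z\Psi\|\le C$, and $|s|\le C\varepsilon^{1/4}$ on its support. The operator $\varepsilon\partial_\nu-m\Gamma_\nu$ becomes $\hbar\sqrt a\,(\partial_z-z\Gamma_\nu)+O(\varepsilon\langle z\rangle^2)$. The coordinate vector fields $\partial_y$ have normal component $O(s)$. Consequently
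$$\|\mathcal L_0\Psi\|\le C(\hbar\Lambda_1+\varepsilon^{1/4})=o(1),\qquad\|\nabla_y\Psi\|\le C(\Lambda_1+\varepsilon^{-1/4})\le C\Lambda_1 .$$
By the spectral gap of $\mathcal L_0$, the section $f=J_0^*\Psi$ satisfies $\|\Psi-J_0f\|=o(1)$. Also $\|f\|_{(1)}\le C\Lambda_1$.

Let $f'$ be the orthogonal projection of $f$ onto $\mathcal E$. By (16),
$$\|f-f'\|\le\|(1-\Pi)f\|+\Lambda_2^{-1}\|\tilde Q\Pi f\|\le C\Lambda_1/\Lambda_2 .$$
By (17), $\|\mathcal Jf'-J_0f'\|\le C\hbar\Lambda_2$. Thus $\|\psi-\mathcal Jf'\|=o(1)$, which proves (18).

Now combine Lemma 8, (18) and the min–max principle. The ordered eigenvalues of $|L|$ and of $|\tilde Q|$, both capped at $\Lambda_1/2$, agree up to any prescribed power of $\varepsilon$. There are $O(\varepsilon^{-3})$ relevant eigenvalues, and $g_u$ is Lipschitz and negligible above the cap. So for large $n$, (14) becomes
$$E[u/\varepsilon^2,\infty]=\frac\varepsilon{4\sqrt\pi}\operatorname{Tr}g_u(\tilde Q)+O(\varepsilon^N). \tag{19}$$

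**Step 5: expansion at fixed $u$.** Let $2\rho_0$ be the least nonzero eigenvalue of $|Q_0|$, and let $n_0=\dim\ker Q_0$. On $\mathcal C(\rho_0)$ we have $\|(1+|Q_0|)(z-Q_0)^{-1}\|\le C$. By (16) and a Neumann series,
$$\mathcal T_u(\eta)=\frac1{2\pi i}\int_{\mathcal C(\rho_0)}g_u(z)\operatorname{Tr}(z-\tilde Q(\eta))^{-1}\,dz$$
is holomorphic for $|\eta|\le c\Lambda_3^{-2}$, and bounded there by $C\Lambda_3^2/u$. Hence $\mathcal T_u(\varepsilon)$ equals its Taylor polynomial of degree $n$, up to $O\big(u^{-1}\Lambda_3^2(\varepsilon\Lambda_3^2)^{n+1}\big)$. The coefficients are independent of $\varepsilon$.

The number $\mathcal T_u(\varepsilon)$ is the contribution to $\operatorname{Tr}g_u(\tilde Q)$ of the eigenvalues outside $(-\rho_0,\rho_0)$. By continuity in $\eta$, exactly $n_0$ eigenvalues lie inside.

To treat these, apply Lemma 7 to $Q(\eta)$, with the inclusion of $\ker Q_0$ and the reduced resolvent of $Q_0$. Truncate at order $n$. The resulting quasimodes are uniformly smooth, so $\Pi$ changes them by $O(\varepsilon^\infty)$ in every Sobolev norm. By Lemma 8, the $n_0$ small eigenvalues of $\tilde Q$ agree up to $O(\varepsilon^{n+1})$ with the eigenvalues $\kappa_j(\varepsilon)$ of a Hermitian matrix polynomial. This polynomial vanishes at $\varepsilon=0$ and is independent of $u$.

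By Rellich's theorem, each $|\kappa_j(\varepsilon)|$ is a convergent power series for small $\varepsilon\ge0$. For $\mu\ge0$,
$$g_u(\mu)=2u^{-1/2}-2\sqrt\pi\,\mu+\int_0^uv^{-3/2}(1-e^{-v\mu^2})\,dv .$$
The right side is entire in $\mu$, and is $O(u^{-1/2})$ on the unit disc. So $g_u(|\kappa_j(\varepsilon)|)$ also has a Taylor expansion in $\varepsilon$, with error $O(u^{-1/2}\varepsilon^{n+1})$.

Inserting these expansions into (19) gives the expansion of Proposition 6. Its coefficients are built from the $Q_l$, so they are wall invariants. The first is
$$H_0(u)=\frac1{4\sqrt\pi}\int_u^\infty v^{-3/2}\operatorname{Tr}e^{-vD_\Sigma^2}\,dv+O(u^\infty).$$
Since $\operatorname{Tr}e^{-vD_\Sigma^2}=c_0v^{-1}+c_1+O(v)$, the finite part of $H_0$ is
$$\frac{\Gamma(-1/2)}{4\sqrt\pi}\,\zeta_\Sigma(-\tfrac12)=-\tfrac12\zeta_\Sigma(-\tfrac12).$$
The kernel of $D_\Sigma$ contributes only a multiple of $u^{-1/2}$. ∎

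## 6. Matching and the proof of Theorem 2

The next lemma joins overlapping expansions. It needs no information about the asymptotics of their coefficient functions.

**Lemma 9.** *Let $\mathcal A,\mathcal B\subset\mathbb R$ be finite and disjoint, let $N\notin\mathcal A\cup\mathcal B$, and let $0<\kappa<1$. Suppose $e$ is locally bounded on $(0,1]$ and, for $T\asymp\varepsilon^{-\kappa}$,*
$$e(\varepsilon)=\sum_{p\in\mathcal A}\varepsilon^p\,\mathsf F_p(T)+\sum_{q\in\mathcal B}\varepsilon^q\,\mathsf G_q(\varepsilon T)+O(\varepsilon^N). \tag{20}$$
*Then*
$$e(\varepsilon)=\sum_{\gamma\in\mathcal A\cup\mathcal B,\ \gamma<N}c_\gamma\varepsilon^\gamma+O(\varepsilon^N).$$
*Each $c_p$ is determined by $\mathsf F_p$ and the exponents, and it equals the finite part of $\mathsf F_p$ at $\infty$ whenever that exists. The same holds for $c_q$ and $\mathsf G_q$ at $0$.*

*Proof.* Fix $\lambda\in(0,1)$. Let $S_1$ and $S_2$ be the commuting substitutions $(\varepsilon,T)\to(\lambda\varepsilon,T)$ and $(\varepsilon,T)\to(\lambda\varepsilon,T/\lambda)$. The operator
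$$\prod_p(S_1-\lambda^p)\prod_q(S_2-\lambda^q) \tag{21}$$
annihilates both sums in (20). On $e$, both substitutions act as $Se=e(\lambda\,\cdot)$. Hence $\prod_\gamma(S-\lambda^\gamma)e=O(\varepsilon^N)$.

Lagrange interpolation gives $e=\sum_\gamma\varepsilon^\gamma e_\gamma$, where
$$e_\gamma=\varepsilon^{-\gamma}\prod_{\gamma'\ne\gamma}\frac{S-\lambda^{\gamma'}}{\lambda^\gamma-\lambda^{\gamma'}}\,e .$$
These functions satisfy $e_\gamma(\lambda\varepsilon)-e_\gamma(\varepsilon)=O(\varepsilon^{N-\gamma})$. Summing a geometric series gives two cases.

- If $\gamma>N$, then $e_\gamma=O(\varepsilon^{N-\gamma})$.
- If $\gamma<N$, then $e_\gamma=c_{\gamma,\lambda}(\varepsilon)+O(\varepsilon^{N-\gamma})$, with $c_{\gamma,\lambda}$ bounded and invariant under $\varepsilon\to\lambda\varepsilon$.

Compare the expansions obtained for two values $\lambda,\lambda'$. For the least exponent $\gamma$ we get $c_{\gamma,\lambda}-c_{\gamma,\lambda'}\to0$. So $c_{\gamma,\lambda}(\lambda'\varepsilon)-c_{\gamma,\lambda}(\varepsilon)$ tends to zero. It is also invariant under $\varepsilon\to\lambda\varepsilon$, so it vanishes. Since $\lambda'$ is arbitrary, $c_{\gamma,\lambda}$ is a constant independent of $\lambda$. Repeating this for the successive exponents gives the expansion.

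Finally, apply (21) to (20) with the factor $S_1-\lambda^p$ omitted. With $S'\mathsf F(T)=\mathsf F(T/\lambda)$, this yields
$$c_p=\lim_{T\to\infty}\prod_q\frac{\lambda^pS'-\lambda^q}{\lambda^p-\lambda^q}\,\mathsf F_p(T).$$
This operator fixes constants and maps each power of $T$ to a multiple of itself. So if $\mathsf F_p$ has a finite part, it equals $c_p$. The argument for $c_q$ is symmetric. ∎

### Existence of the expansion

Write $E_\varepsilon=E[0,1/\varepsilon]+E[1/\varepsilon,\infty]$. Both terms are locally bounded in $\varepsilon$, by Lemma 3. Fix a large $N\notin\frac12\mathbb Z$. Within its range of validity, Proposition 5 gives
$$E[\tau_1/\varepsilon,\tau_2/\varepsilon]=\sum_{k<n}\frac{\varepsilon^{k-1/2}}{4\sqrt\pi}\int_{\tau_1}^{\tau_2}\tau^{-k-7/2}G_k(\tau)\,d\tau+O(\varepsilon^N). \tag{22}$$

Split $E[0,1/\varepsilon]$ at $t=T\asymp\varepsilon^{-1/2}$. By (6) and (22), it has the form (20), with exponents $p=2k-3$ and $q=k-\frac12$.

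Split $E[1/\varepsilon,\infty]$ at $t=T/\varepsilon$, with $T\asymp\varepsilon^{-1/25}$. By (22) and Proposition 6 with $u=\varepsilon T$, it has the form (20), with exponents $p=k-\frac12$ and $q=l+1$.

In each case the two sets of exponents are disjoint, so Lemma 9 gives the expansion of Theorem 2. The coefficient $B_k$ comes from (6), $W_k$ is the sum of the two contributions of $G_k$, and $Z_l$ comes from $H_l$. In particular $W_k$ and $Z_l$ are wall invariants, and they vanish when $\Sigma=\emptyset$.

### The coefficients

The values of $B_0$ and $B_1$ follow from (8), and that of $Z_0$ from Proposition 6.

For $W_0$, write $\coth(a\tau)=1+2/(e^{2a\tau}-1)$. The constant $1$ contributes nothing to the finite part. The Mellin transform of the second term continues to $2(2a)^{-s}\Gamma(s)\zeta(s)$, which we evaluate at $s=-\frac32$. Since $\Gamma(-\frac32)=\frac43\sqrt\pi$,
$$W_0=\frac1{8\pi^{3/2}}\int_\Sigma\Big(\mathrm{f.p.}\!\int_0^\infty\tau^{-5/2}\coth(a\tau)\,d\tau\Big)dS=\frac{2^{3/2}\zeta(-3/2)}{3\pi}\int_\Sigma a^{3/2}\,dS .$$
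The functional equation gives $\zeta(-\frac32)=-\frac3{16\pi^2}\zeta(\frac52)$, and hence the stated value.

It remains to identify $B_k$ for general $k$. By Lemma 9, it suffices to show that the following two finite parts exist and are equal:
$$\mathop{\mathrm{f.p.}}_{T\to\infty}\int_0^T\!\!\int t^{-3}f_k\,dx\,dt=\mathop{\mathrm{f.p.}}_{\eta\to0}\int_{|m|>\eta}\int_0^\infty t^{-3}f_k\,dt\,dx. \tag{23}$$
Absolutely integrable parts of the integrand contribute equally to both sides. The region $t\le1$ is such a part, by Lemma 4. For $t\ge1$, the function $f_k-\chi e^{-tm^2}p_k$ has $L^1_x$ norm $O(e^{-ct})$, as in the proof of (12).

By the coarea formula, it therefore suffices to treat integrands $t^je^{-tr^2}\psi(r)$ on $t>0$, where $r=m$, $\psi\in C_c^\infty(\mathbb R)$, and $j\ge0$ is an integer. Terms with $j<0$ are absolutely integrable over $t\ge1$.

For $j+\frac12<\operatorname{Re}s<j+1$,
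$$\int_0^\infty t^{j-s}\int e^{-tr^2}\psi(r)\,dr\,dt=\Gamma(j+1-s)\int|r|^{2s-2j-2}\psi(r)\,dr .$$
As $t\to\infty$, the inner integral on the left has an expansion in the powers $t^{-i-1/2}$, $i\ge0$. So the left side continues regularly to $s=0$, where it equals the left finite part in (23). Taylor expansion of $\psi$ shows that the right side also continues regularly to $s=0$, since odd powers of $r$ cancel. Its value there is the right finite part. This proves (23) and completes the proof of Theorem 2. ∎

## References

1. J. Lampart, M. Lewin, *Semi-classical Dirac vacuum polarisation in a scalar field*, Ann. Henri Poincaré 17 (2016), 1937–1954; arXiv:1506.00895.
2. P. Gravejat, M. Lewin, É. Séré, *Derivation of the magnetic Euler–Heisenberg energy*, arXiv:1602.04047.
3. U. Morellini, *The Pauli–Villars regularised free energy of Dirac's vacuum in purely magnetic fields*, arXiv:2404.12733.
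4. A. Parnachev, L. Yaffe, *One-loop quantum energy densities of domain wall field configurations*, hep-th/0005269; L. Da Rold, C. Fosco, A. López, *Fermionic determinant with a linear domain wall in 2+1 dimensions*, hep-th/0107230.
5. A. Moroianu, T. Ourmières-Bonafos, K. Pankrashkin, *Dirac operators on hypersurfaces as large mass limits*, arXiv:1811.03340.
6. J.-M. Bismut, G. Lebeau, *Complex immersions and Quillen metrics*, Publ. Math. IHÉS 74 (1991).
7. C. Bloch, *Sur la théorie des perturbations des états liés*, Nucl. Phys. 6 (1958).
8. J. Brüning, R. Seeley, *Regular singular asymptotics*, Adv. Math. 58 (1985).
9. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
10. C. Brislawn, *Kernels of trace class operators*, Proc. Amer. Math. Soc. 104 (1988).
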